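\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PSPACE}{\mathsf{PSPACE}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\sss}{\mathsf{start}}
\newcommand{\ttt}{\mathsf{goal}}
\newcommand{\prb}[1]{\textup{\textsc{#1}}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polyloglog}{polyloglog}
\DeclareMathOperator{\opt}{\mathsf{opt}}
\DeclareMathOperator{\rej}{\mathsf{rej}}
\DeclareMathOperator{\dist}{\mathsf{dist}}
\DeclareMathOperator{\nxt}{\mathsf{next}}
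\DeclareMathOperator{\view}{\mathsf{view}}

\title{Optimal PSPACE-hardness of Approximating\\
Set Cover Reconfiguration without PCPs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
An instance of \prb{Minmax Set Cover Reconfiguration} consists of a set system and two of its covers.
One has to pass from the first cover to the second through covers, inserting or deleting one set per step, so that the largest cover on the way is as small as possible.
A $2$-factor approximation is easy, and Hirahara and Ohsaka (ICALP 2024) proved that a $\bigl(2-\frac{1}{\polyloglog N}\bigr)$-factor approximation is $\PSPACE$-hard, where $N$ is the size of the universe.
Their proof relies on probabilistically checkable reconfiguration proofs, and hence on the machinery of the PCP theorem.
We give a short proof that uses no PCP of any kind.
It is a single reduction from a space-bounded Turing machine whose tape is stored in nested expander codes, and the only nonelementary fact it needs is that explicit expander graphs exist.
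The same reduction yields the stronger factor $2-N^{-c}$ for a constant $c>0$, and it extends to \prb{Minmax Dominating Set Reconfiguration}.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

A reconfiguration problem asks whether two feasible solutions are connected by small changes that keep the solution feasible.
In \prb{Set Cover Reconfiguration} \cite{IDH11}, the solutions are two covers $\calC^\sss$ and $\calC^\ttt$ of size $k$, a change inserts or deletes one set, and no cover on the way may have more than $k+1$ sets.
The optimization version, \prb{Minmax Set Cover Reconfiguration}, drops the size bound and minimizes the size of the largest cover used.
Going through $\calC^\sss\cup\calC^\ttt$ takes at most $2k$ sets, which gives a $2$-factor approximation \cite{IDH11}.

The factor $2$ is now known to be the threshold.
Ohsaka \cite{Ohs24} obtained $\PSPACE$-hardness for the factor $1.0029$ under a hypothesis that has since been proved.
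Karthik~C.~S.\ and Manurangsi (see \cite{GKMRW25}) obtained $\NP$-hardness for every constant factor below $2$.
Hirahara and Ohsaka \cite{HO24b} then established $\PSPACE$-hardness for the factor $2-\frac{1}{\polyloglog N}$.
Their starting point is the Probabilistically Checkable Reconfiguration Proof (PCRP) theorem, whose proofs \cite{HO24a,GKMRW25,Ohs25} all invoke PCPs of proximity.
A complete proof of the threshold along these lines therefore includes a proof of the PCP theorem.
We ask: \emph{Can the threshold be proved from first principles?}

\subsection{Our Results}

We give such a proof, and it also improves the lower-order term.

\begin{theorem}[informal; see Theorem~\ref{thm:main}]\label{thm:intro}
There is a constant $c>0$ for which the following problem is $\PSPACE$-complete.
Given a set system with a universe of size $N$ and two minimum covers $\calC^\sss,\calC^\ttt$ of size $k$, decide which of these cases holds:
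\begin{itemize}
\item \textup{(Completeness)} $\calC^\sss$ can be reconfigured into $\calC^\ttt$ using covers with at most $k+1$ sets.
\item \textup{(Soundness)} Any way of reconfiguring $\calC^\sss$ into $\calC^\ttt$ uses a cover with more than $(2-N^{-c})(k+1)$ sets.
\end{itemize}
The same holds with $\frac{1}{\polyloglog N}$ in place of $N^{-c}$.
\end{theorem}

The last sentence is the main theorem of \cite{HO24b}.
Since $k\le N$, the $2$-factor approximation never uses more than $(2-\frac{2}{N+1})(k+1)$ sets, so the term $N^{-c}$ is optimal up to the value of $c$.
As in \cite{HO24b}, the result carries over to dominating sets.

\begin{corollary}\label{cor:dom}
For some constant $c'>0$, it is $\PSPACE$-hard to approximate \prb{Minmax Dominating Set Reconfiguration} on $N$-vertex graphs within a factor of $2-N^{-c'}$.
\end{corollary}

Our reduction uses labels of logarithmic length.
For this reason it does not reprove the PCRP theorem, or the additional result of \cite{HO24b} on hypergraphs of constant uniformity.

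\subsection{Proof Overview}

The proof in \cite{HO24b} takes the PCRP theorem, makes its verifier regular, reduces the error, and applies a modified FGLSS reduction \cite{FGLSS96}.
It then passes through two intermediate reconfiguration problems and a hypercube gadget \cite{LY94}.
Ours has three steps.
\begin{enumerate}
\item We store the tape of a machine in an expander code that contains the encodings of both halves of the tape as subwords, and so on recursively (Sections~\ref{sec:code} and~\ref{sec:nest}).
A cell is read by zooming in on it, one level per step.
It is written by adding a fixed codeword.
\item We show that this simulation tolerates a small constant fraction of errors in every step, even when steps may be taken backward (Section~\ref{sec:machine}).
\item We take one set for each local view of the simulation along each short expander walk (Section~\ref{sec:setcover}).
In a cover of size noticeably below $2k$, enough walks have a unique view to determine the state of the simulation up to a small error.
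\end{enumerate}

The second step is what replaces the PCP.
A PCP must reject every string that is far from a valid proof.
Here we only compare states that are already close to each other, and for this expansion suffices: two words that pass most tests are either very close or far apart.
Such words therefore form well-separated clusters.
Some clusters may contain no codeword, but each cluster has at most one successor.
In a digraph of out-degree at most one, a vertex that is connected to a sink has a directed path to it, so backward steps and spurious clusters do no harm.

\subsection{Related Work}

Ohsaka \cite{Ohs25} simplified the proof of the PCRP theorem by separating it into robustization and composition.
More recent $\PSPACE$-hardness results for CSP reconfiguration \cite{GMWZ25,HO26} also build on PCPs of proximity or on the PCRP theorem.
We know of no earlier proof of Theorem~\ref{thm:intro}, even for a constant factor, that avoids them.

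The individual tools below are known.
Expander codes are due to Tanner \cite{Tan81} and Sipser and Spielman \cite{SS96}.
Reading a symbol by zooming through nested codes comes from the relaxed locally correctable codes of Kumar and Mon \cite{KM24}.
Cohen and Yankovitz \cite{CY24} saw that expander codes suffice there, as they are locally testable near the code; Lemma~\ref{lem:code} is this property.
Clustering of approximate codewords is used, for example, in the proof of the NLTS theorem \cite{ABN23}, and the out-degree argument goes back to symmetric computation \cite{LP82}.
Local views as labels come from \cite{FGLSS96}, and counting the variables with a unique label is as in \cite{GKMRW25,HO24b}.
Our set system is the textbook gadget reducing \prb{Multicolored Independent Set} to \prb{Dominating Set} \cite[Chapter~13]{CFK15}.
Unlike the hypercube gadget, it has size polynomial in the number of labels, which is what permits the term $N^{-c}$.
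Finally, Anshu, Breuckmann, Golowich, Nguyen, and Vazirani \cite{ABGNV26} compute on tensor codes under adversarial errors and derive PCPs with polylogarithmically many queries.
Our contribution is to combine these tools into a direct simulation of $\PSPACE$ by reconfiguration.

\section{Preliminaries}

\subsection{Notations}

We write $[d]=\{1,\dots,d\}$.
The \emph{density} of a subset of a finite set is the fraction of elements that it contains.
A \emph{word} is a function $w$ from a finite set of coordinates to a field, and $\|w\|$ is the density of its support.

\subsection{Set Cover Reconfiguration}

Let $\calF$ be a family of subsets of a universe $\calU$.
A \emph{cover} is a subfamily with union $\calU$, and $\opt(\calF)$ is the least size of a cover.
A \emph{reconfiguration sequence} is a sequence of covers in which consecutive members differ by at most one set.
Its \emph{cost} is the size of its largest member divided by $\opt(\calF)+1$.
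In \prb{Gap$_{1,g}$ Set Cover Reconfiguration}, we are given $(\calU,\calF)$ and covers $\calC^\sss,\calC^\ttt$, and must decide whether the least cost of a sequence from $\calC^\sss$ to $\calC^\ttt$ is at most $1$ or greater than $g$.
This problem is in $\PSPACE$ by Savitch's theorem.
The definitions for dominating sets of a graph are analogous.

\subsection{Expander Graphs}

Let $V_j=(\mathbb{Z}/2^j\mathbb{Z})^2$.
We use the following form of the Margulis--Gabber--Galil expanders.

\begin{theorem}[{\cite{GG81}; see \cite[Section~8]{HLW06}}]\label{thm:expander}
There is a constant $d$, divisible by $4$, with the following property.
For each $j\ge0$, one can compute in time $\poly(2^j)$ permutations $\pi_1,\dots,\pi_d$ of $V_j$, closed under inversion as a multiset, such that the transition matrix $A$ of the random step $v\mapsto\pi_a v$ \textup{(}$a\in[d]$ uniform\textup{)} has norm at most $\frac1{16}$ on the vectors orthogonal to the constants.
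\end{theorem}

The cited graphs have $8$ generators and norm at most $5\sqrt2/8$; the statement is about their $23$rd powers.
We will apply the standard bound on expander walks \cite{AKS87,HLW06} twice.

\begin{lemma}\label{lem:walk}
Let $B\subseteq V_j$ have density $\mu$.
A random walk $v_1,\dots,v_t$ with a uniform start lies entirely in $B$ with probability at most $\mu\bigl(\frac{1+15\mu}{16}\bigr)^{t-1}$.
\end{lemma}

\begin{proof}
Write $A=\frac{15}{16}J+\frac1{16}A'$, where $J$ is the orthogonal projection onto the constants; then $A'$ has norm at most $1$.
If $\Pi$ is the projection onto the coordinates in $B$, then $\Pi J\Pi$ has norm $\mu$, so $\Pi A\Pi$ has norm at most $\frac{1+15\mu}{16}$.
The probability in question is $\mathbf{1}_B^{\top}(\Pi A\Pi)^{t-1}\mathbf{1}_B/|V_j|$.
\end{proof}

\section{Nested Expander Codes and Robust Simulation}

In this section, we encode a $\PSPACE$ computation so that it tolerates errors.
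Fix a deterministic one-tape machine $M$ that decides a $\PSPACE$-complete language in polynomial space.
We may assume that $M$ starts in control state $q_0$ on cell $0$.
We may also assume that it accepts by blanking its tape, returning to cell $0$, and entering a control state $q_{\mathsf{acc}}$ that has no transitions.
Fix a finite field $\F$ with at least $d$ elements that contains the tape alphabet, with $0$ as the blank.
Given an input $x$, choose $n=2^m=\poly(|x|)$ with $m\ge3$ so that $M$ stays within the cells $0,\dots,n-1$ and $x$ fits in them.
Define the constants
\begin{align*}
\alpha=\frac1{32d}\qquad\text{and}\qquad\delta=\frac{\alpha}{26}.
\end{align*}

\subsection{Expander Codes}\label{sec:code}

Let $\mathsf{RS}\subseteq\F^d$ consist of the evaluations of the polynomials of degree less than $3d/4$ at $d$ fixed distinct points.
It has codimension $d/4$, it contains the constant words, and its nonzero words have more than $d/4$ nonzero entries.

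Let $\Omega_j=V_j\times[d]$.
For $w\in\F^{\Omega_j}$ and $v\in V_j$, the \emph{test at $v$} reads the two tuples
\begin{align*}
\bigl(w(v,a)\bigr)_{a\in[d]}\qquad\text{and}\qquad\bigl(w(\pi_av,a)\bigr)_{a\in[d]},
\end{align*}
and accepts if both belong to $\mathsf{RS}$.
Let $\rej(w)$ be the fraction of tests that reject $w$, and let $K_j=\{w\in\F^{\Omega_j}:\rej(w)=0\}$.
Each test imposes at most $d/2$ linear equations, so $\dim K_j\ge|\Omega_j|/2$.

\begin{lemma}\label{lem:code}
If $w\in\F^{\Omega_j}$ and $\|w\|\le\alpha$, then $\|w\|\le2\rej(w)$.
\end{lemma}

\begin{proof}
Let $B$ be the set of vertices whose test reads a nonzero symbol, and let $\mu$ be its density.
The coordinate $(v,a)$ is read by the tests at $v$ and $\pi_a^{-1}v$ and by no other.
Hence $\|w\|\le\mu\le2d\|w\|\le\frac1{16}$.

Suppose that the test at some $v\in B$ accepts.
Then one of its tuples has more than $d/4$ nonzero entries.
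Now $w(v,a)\ne0$ implies $\pi_a^{-1}v\in B$, and $w(\pi_av,a)\ne0$ implies $\pi_av\in B$.
In either case, a random step from $v$ lands in $B$ with probability more than $\frac14$.
If such vertices $v$ have density $\mu'$, then Lemma~\ref{lem:walk} with $t=2$ gives $\mu'/4\le\mu/8$.
Therefore $\rej(w)\ge\mu-\mu'\ge\mu/2\ge\|w\|/2$.
\end{proof}

\subsection{Nested Encoding of the Tape}\label{sec:nest}

We define linear maps $E_j\colon\F^{2^j}\to K_j$ by recursion.
Let $E_0(z)$ be the constant word $(z,\dots,z)$.
For $j\ge1$ we have $\dim K_j\ge|\Omega_j|/2=2|\Omega_{j-1}|$.
Gaussian elimination thus finds $2|\Omega_{j-1}|$ coordinates such that any values on them extend to a word of $K_j$, together with a linear extension map.
Split these coordinates into the images of two injections $\iota_{j,0},\iota_{j,1}\colon\Omega_{j-1}\to\Omega_j$.
For $z^0,z^1\in\F^{2^{j-1}}$, let $E_j(z^0z^1)\in K_j$ be the extension determined by
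\begin{align*}
E_j(z^0z^1)\circ\iota_{j,b}=E_{j-1}(z^b)\qquad\text{for }b\in\{0,1\}.
\end{align*}
Put $E=E_m$.
Since $|\Omega_m|=dn^2$, the construction takes time $\poly(n)$.

Let $y\in\F^{\Omega_m}$ be any word, and let $i\in\{0,\dots,n-1\}$ be a cell with binary expansion $b_m\cdots b_1$.
The \emph{blocks} $y[i,j]\in\F^{\Omega_j}$ are the subwords of $y$ defined by
\begin{align*}
y[i,m]=y\qquad\text{and}\qquad y[i,j-1]=y[i,j]\circ\iota_{j,b_j}.
\end{align*}
By construction, every tape $z\in\F^n$ satisfies
\begin{align}\label{eq:blocks}
E(z)[i,j]\in K_j\quad\text{for all }i,j,\qquad\text{and}\qquad E(z)[i,0]=(z_i,\dots,z_i).
\end{align}

\subsection{Running the Machine on a Noisy Tape}\label{sec:machine}

A \emph{state} is a pair $s=(h,y)$ of a \emph{header} $h=(q,i,j)$ and an arbitrary word $y\in\F^{\Omega_m}$.
Here $q$ is a control state of $M$, $i$ is a cell, and $j\in\{0,\dots,m\}$ is the \emph{level}.
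Let $e_i\in\F^n$ be the unit vector of cell $i$.
The successor of $s$ is defined as follows.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Successor of $s=((q,i,j),y)$.}
\begin{itemize}
\item If $j>0$, then $\nxt(s)=((q,i,j-1),\,y)$.
\item If $j=0$, let $\sigma$ be the first symbol of $y[i,0]$.
If $M$, reading $\sigma$ on cell $i$ in control state $q$, writes $\sigma'$, enters $q'$, and moves to a cell $i'\in\{0,\dots,n-1\}$, then
\[
\nxt(s)=\bigl((q',i',m),\ y+(\sigma'-\sigma)E(e_i)\bigr).
\]
Otherwise $\nxt(s)$ is undefined.
\end{itemize}
\end{minipage}}
\end{center}

Thus $\nxt$ lowers the level by one modulo $m+1$.
It is also local in the following sense.
\begin{itemize}
\item[$(\ast)$] The header of $s$, together with the block $y[i,0]$ if $j=0$, determines whether $\nxt(s)$ is defined, what its header is, and which word is added to $y$.
\end{itemize}

Let $s^\sss=((q_0,0,m),E(x0\cdots0))$ and $s^\ttt=((q_{\mathsf{acc}},0,0),0)$; the latter has no successor.
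The \emph{honest run} is the sequence $s^\sss,\nxt(s^\sss),\nxt(\nxt(s^\sss)),\dots$.
By \eqref{eq:blocks} and linearity, its words are encodings of the successive tapes of $M$, and every $m+1$ of its steps carry out one step of $M$.
It ends in $s^\ttt$ if $M$ accepts $x$, and it never enters $q_{\mathsf{acc}}$ otherwise.

We measure errors both on the whole word and on the current block.
For $h=(q,i,j)$, put
\begin{align*}
\|w\|_h=\max\bigl\{\|w\|,\ \|w[i,j]\|\bigr\}.
\end{align*}
Each block is a quarter of the preceding one, and the block at level $m$ is the whole word.
Hence
\begin{align}\label{eq:four}
\|w\|_{h'}\le4\|w\|_h\qquad\text{whenever $\nxt$ takes a state with header $h$ to one with header $h'$.}
\end{align}
Let $\dist((h,y),(h',y'))$ be $\|y-y'\|_h$ if $h=h'$, and $\infty$ otherwise; it obeys the triangle inequality.
Call a state $((q,i,j),y)$ \emph{good} if $\rej(y)\le\delta$ and $\rej(y[i,j])\le\delta$.
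Write $s\to s'$ if $\nxt(s)$ is defined and $\dist(\nxt(s),s')\le5\delta$.
Call $s$ and $s'$ \emph{linked} if $\dist(s,s')\le\alpha$, or $s\to s'$, or $s'\to s$.

\begin{proposition}\label{prp:robust}
If there is a sequence of good states from $s^\sss$ to $s^\ttt$ in which consecutive states are linked, then $M$ accepts $x$.
\end{proposition}

\begin{proof}
Let $s=(h,y)$ and $\tilde s=(h,\tilde y)$ be good states with $h=(q,i,j)$ and $\dist(s,\tilde s)\le\alpha$.
The tests are linear, so $y-\tilde y$ and $(y-\tilde y)[i,j]$ are each rejected by at most a $2\delta$-fraction of their tests.
Applying Lemma~\ref{lem:code} to both words gives
\begin{align*}
\dist(s,\tilde s)\le4\delta.
\end{align*}
Since $8\delta\le\alpha$, being at distance at most $\alpha$ is an equivalence relation on the good states.
Call its classes \emph{clusters}.
Draw an arc from one cluster to another if some member of the first and some member of the second are related by $\to$.

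We claim that every cluster has at most one outgoing arc.
Let $s$ and $\tilde s$ be as above.
If $j=0$, then $y[i,0]=\tilde y[i,0]$, because this block has $d$ coordinates and $4\delta<1/d$.
By $(\ast)$ and \eqref{eq:four}, either neither state has a successor, or both do and $\dist(\nxt(s),\nxt(\tilde s))\le16\delta$.
So $s\to s'$ and $\tilde s\to\tilde s'$ imply
\begin{align*}
\dist(s',\tilde s')\le5\delta+16\delta+5\delta=\alpha,
\end{align*}
which proves the claim.
It also follows that the cluster of $s^\ttt$ has no outgoing arc.

Consequently, the tail of an arc has a directed path to the cluster of $s^\ttt$ if and only if its head does.
By hypothesis, the clusters of $s^\sss$ and $s^\ttt$ are connected when directions are ignored, so there is a directed path from the former to the latter.
All states of the honest run are good by \eqref{eq:blocks}.
If the cluster of such a state $s$ has an outgoing arc, then $\nxt(s)$ is defined, and the arc must lead to the cluster of $\nxt(s)$.
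By induction, every cluster on the directed path contains a state of the honest run.
The honest run therefore enters $q_{\mathsf{acc}}$.
\end{proof}

\section{Applications}

We now turn the simulation into a set system and derive the results stated in the introduction.

\subsection{$\PSPACE$-hardness of Approximation for \prb{Set Cover Reconfiguration}}\label{sec:setcover}

\begin{theorem}\label{thm:main}
There is a constant $c>0$ such that \prb{Gap$_{1,2-N^{-c}}$ Set Cover Reconfiguration} is $\PSPACE$-complete, where $N=|\calU|$, even if both given covers are minimum.
The same holds with the gap $2-(\log\log N)^{-a}$, for every constant $a>0$.
\end{theorem}

\paragraph{Reduction.}
Let $R$ be the set of walks $r=(v_1,\dots,v_m)$ on $V_m$, each specified by its start and $m-1$ indices in $[d]$.
Put
\begin{align*}
k=|R|=4^md^{m-1}\qquad\text{and}\qquad\eta=(1-\delta/2)^m.
\end{align*}
On a state $s=(h,y)$ with $h=(q,i,j)$, the walk $r$ runs $2m$ tests: for each $t\in[m]$, it runs the test at $v_t$ on $y$ and the test at $v_t\bmod2^j$ on $y[i,j]$.
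Let $I(h,r)\subseteq\Omega_m$ be the set of at most $4dm$ coordinates of $y$ that these tests read, and define
\begin{align*}
\view_r(s)=\bigl(r,\ h,\ y|_{I(h,r)}\bigr).
\end{align*}
A \emph{label} of $r$ is such a view on which all $2m$ tests accept.
Two labels, of the same walk or of different walks, are \emph{compatible} if
\begin{itemize}
\item[(a)] both are views of one state, or
\item[(b)] one is a view of some state $s$ and the other is a view of $\nxt(s)$.
\end{itemize}
Condition (a) says that the headers are equal and the symbols agree on common coordinates.
At level $0$ every view contains all of $y[i,0]$, since $V_0$ has only one vertex.
So by $(\ast)$, a single view of $s$ determines how $\nxt$ acts on $s$, and (b) is a similar comparison after adding a known word.
Thus compatibility can be decided in polynomial time.

The universe $\calU$ consists of the walks in $R$ and all incompatible pairs of labels that belong to two different walks.
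For each label $\ell$ of each walk $r$, the family $\calF$ has the set
\begin{align*}
S_\ell=\{r\}\cup\{\text{pairs in $\calU$ that contain a label of $r$ other than $\ell$}\}.
\end{align*}
We identify $\ell$ with $S_\ell$.\footnote{Distinct labels give distinct sets. Indeed, a label $\ell$ of $r$ is incompatible with any label of another walk whose level differs by $2$ modulo $m+1$. Such a pair lies in $S_{\ell'}$ for every other label $\ell'$ of $r$, but not in $S_\ell$.}
Finally, let
\begin{align*}
\calC^\sss=\{\view_r(s^\sss):r\in R\}\qquad\text{and}\qquad\calC^\ttt=\{\view_r(s^\ttt):r\in R\}.
\end{align*}
There are $O(k\cdot nm\cdot|\F|^{4dm})=\poly(n)$ labels, so the reduction runs in polynomial time.

\paragraph{Correctness.}
Say that a walk is \emph{committed} in $\calC\subseteq\calF$ if exactly one of its labels is in $\calC$.
The definition of $S_\ell$ gives the following criterion.
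\begin{itemize}
\item[$(\dagger)$] $\calC$ is a cover if and only if every walk has a label in $\calC$ and the labels in $\calC$ of the committed walks are pairwise compatible.
\end{itemize}
In particular, $\calC^\sss$ and $\calC^\ttt$ are covers, and $\opt(\calF)=k$.

\begin{lemma}[Completeness]\label{lem:complete}
If $M$ accepts $x$, then some reconfiguration sequence from $\calC^\sss$ to $\calC^\ttt$ has cost at most $1$.
\end{lemma}

\begin{proof}
By \eqref{eq:blocks}, all views of the states in the honest run are labels.
For each step from $s$ to $\nxt(s)$ of that run, go through the walks $r$ one at a time, inserting $\view_r(\nxt(s))$ and then deleting $\view_r(s)$.
At every moment there are at most $k+1$ labels, they are pairwise compatible, and each walk has one.
\end{proof}

\begin{lemma}[Soundness]\label{lem:sound}
If some reconfiguration sequence from $\calC^\sss$ to $\calC^\ttt$ has cost at most $2-3\eta$, then $M$ accepts $x$.
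\end{lemma}

Theorem~\ref{thm:main} follows from these two lemmas.
Indeed, $\eta=n^{-\gamma}$ and $n\le N\le n^\kappa$ for some constants $\gamma,\kappa>0$.
Put $c=\gamma/(2\kappa)$.
Once $n$ exceeds a suitable constant, which we are free to assume, we have $3\eta\le N^{-c}\le(\log\log N)^{-a}$.

To prove soundness, say that a cover $\calC$ \emph{represents} a state $s$ if there is a set $P$ of at least $\eta k$ committed walks such that $\view_r(s)\in\calC$ for all $r\in P$.

\begin{claim}\label{clm:exists}
Every cover with at most $(2-3\eta)(k+1)$ sets represents some state.
\end{claim}

\begin{claim}\label{clm:linked}
Every state represented by a cover is good, and any two states represented by the same cover are linked.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Let $\calC^{(1)},\dots,\calC^{(T)}$ be the sequence.
Of any two consecutive covers, one contains the other.
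A walk that is committed in the larger cover is committed to the same label in the smaller one, where it must also have a label.
By Claim~\ref{clm:exists}, for each $1\le t<T$ there is thus a state $s^{(t)}$ represented by both $\calC^{(t)}$ and $\calC^{(t+1)}$.
Put $s^{(0)}=s^\sss$ and $s^{(T)}=s^\ttt$.
Then $\calC^{(t)}$ represents both $s^{(t-1)}$ and $s^{(t)}$ for every $t\in[T]$.
By Claim~\ref{clm:linked}, Proposition~\ref{prp:robust} applies to $s^{(0)},\dots,s^{(T)}$.
\end{proof}

We finish by proving the two claims.

\begin{proof}[Proof of Claim~\ref{clm:exists}]
A walk that is not committed has at least two labels in the cover.
As $\eta k\ge2^{-m}4^m\ge2$, the number of committed walks is at least
\begin{align*}
2k-(2-3\eta)(k+1)\ge3\eta k-2\ge2\eta k.
\end{align*}
Their labels are pairwise compatible by $(\dagger)$, so their levels are pairwise equal or adjacent modulo $m+1$.
Since $m+1\ge4$, at most two levels occur, and some level is shared by at least $\eta k$ of these labels.
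Compatible labels of the same level satisfy (a).
These labels therefore have one header and agree wherever they overlap, so they are views of a single state.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:linked}]
Suppose that $\calC$ represents $s=(h,y)$, where $h=(q,i,j)$, by means of the set $P$ of walks.
Let $X=\bigcup_{r\in P}I(h,r)$.
For $p\in\{j,m\}$, let $B\subseteq V_p$ consist of the residues modulo $2^p$ of the vertices visited by walks in $P$.
Every walk in $P$ stays in the preimage of $B$ in $V_m$, which has the same density as $B$.
If this density were less than $1-\delta$, Lemma~\ref{lem:walk} would give $|P|<(1-\delta/2)^mk=\eta k$.
So $B$ has density at least $1-\delta$.
For every $v\in B$, the test at $v$ accepts $y[i,p]$, and the coordinates $(v,1),\dots,(v,d)$ of that block lie in $X$.
It follows that $s$ is good, and that
\begin{align}\label{eq:unseen}
\|w\|_h\le\delta\qquad\text{for every word $w$ that vanishes on $X$.}
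\end{align}

Suppose that $\calC$ also represents $s'=(h',y')$, and define $P'$ and $X'$ correspondingly.
By $(\dagger)$, the labels $\view_r(s)$ and $\view_{r'}(s')$ are compatible for all $r\in P$ and $r'\in P'$.
Note that a word vanishing on $X\cap X'$ is the sum of a word vanishing on $X$ and a word vanishing on $X'$.

If $s$ and $s'$ have the same level, then all these pairs satisfy (a).
Hence $h=h'$, and $y-y'$ vanishes on $X\cap X'$.
Applying \eqref{eq:unseen} to $s$ and to $s'$ gives $\dist(s,s')\le2\delta\le\alpha$.

Otherwise, all these pairs satisfy (b), in the direction dictated by the two levels.
By symmetry, assume that the level of $s'$ is $j-1$ modulo $m+1$.
By $(\ast)$, the map $\nxt$ gives the same header and adds the same word to all states that share a view with $s$.
Hence $\nxt(s)$ is defined and equals $(h',y'')$ for a word $y''$ that agrees with $y'$ on $I(h,r)\cap I(h',r')$ for all $r\in P$ and $r'\in P'$.
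That is, $y''-y'$ vanishes on $X\cap X'$.
Now \eqref{eq:unseen} and \eqref{eq:four} give $\|y''-y'\|_{h'}\le4\delta+\delta$, so $s\to s'$.
\end{proof}

\subsection{$\PSPACE$-hardness of Approximation for \prb{Dominating Set Reconfiguration}}

\begin{proof}[Proof of Corollary~\ref{cor:dom}]
We apply the usual reduction to the instance above.
Form a graph on $\calF\cup\calU$ in which $\calF$ is a clique and each set is adjacent to its elements.
Every cover is a dominating set.
Conversely, fix for each $u\in\calU$ a set containing it, and replace each element vertex of a dominating set by its fixed set.
This map produces a cover that is no larger, leaves covers unchanged, and preserves the property of differing in at most one member.
The two instances thus have the same optimum and the same least cost.
The graph has $\poly(n)$ vertices, so Lemmas~\ref{lem:complete} and~\ref{lem:sound} give the corollary.
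\end{proof}

\end{document}
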